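\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{On best possible linear independence measures\\ for values of Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first $n$ powers of the Fuss--Catalan series with their coefficients reduced to $0$ or $1$ modulo $2$. These are Mahler functions, and their values at $1/b$ are automatic numbers. For odd $n$ we prove that the values have the best possible linear independence measure $CH^{-n}$, so they form a badly approximable vector. This carries the theorem of Kmo\v{s}ek and Shallit from dimension one to every odd dimension. For even $n$ we obtain the same measure up to a factor $(\log\log H)^{n}$. The proof uses a complete sequence of Hermite--Pad\'e approximations whose determinants are monomials and whose remainders have small coefficients.
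\end{abstract}

\section{Introduction and results}

This paper is concerned with linear forms in the values of Mahler functions $F_1(z),\dots,F_n(z)\in\mathbb{Q}[[z]]$, which converge in the unit disc and solve a system
\[
F_i(z)=p_{i0}(z)+p_{i1}(z)F_1(z^d)+\dots+p_{in}(z)F_n(z^d),\qquad i=1,\dots,n,
\]
with $p_{ij}(z)\in\mathbb{Q}(z)$. We ask whether such forms can be as large as Dirichlet's theorem allows. The general statement is Theorem~\ref{thm:general} in Section~4, and we begin with its consequences.

By a linear independence measure for real numbers $\gamma_1,\dots,\gamma_n$ we mean an inequality
\begin{equation}\label{eq:measure}
|h_0+h_1\gamma_1+\dots+h_n\gamma_n|>CH^{-\mu}
\end{equation}
for all non-zero $(h_0,\dots,h_n)\in\mathbb{Z}^{n+1}$, where $H=\max\{1,|h_1|,\dots,|h_n|\}$ and $C>0$ does not depend on the $h_j$. The infimum of the admissible $\mu$ is the linear independence exponent $\mu(\gamma_1,\dots,\gamma_n)$. It is at least $n$ by Dirichlet's theorem. If \eqref{eq:measure} holds with $\mu=n$ itself, the vector $(\gamma_1,\dots,\gamma_n)$ is called \emph{badly approximable}. Such vectors form an uncountable set of measure zero. The classical explicit examples come from bases of real number fields of degree $n+1$, see \cite{Schmidt}.

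For values of Mahler functions, measures with some finite $\mu$ are now known in great generality \cite{AF}. V\"a\"an\"anen and Wu \cite{VW}, whose paper is our starting point, took $n=2$ and computed finitely many Hermite--Pad\'e determinants. For five pairs of functions at $1/b$ they obtained bounds for the exponent ranging from $91/32$ to $167/25$. For $n=1$ the exponent is known to be optimal in many cases, through the non-vanishing of Hankel determinants \cite{Bugeaud,BHWY}; see \cite{Han} for recent work on these determinants. An optimal exponent does not imply bad approximability, as the Thue--Morse constant shows \cite{BZ}. On the other hand, Kmo\v{s}ek \cite{Kmosek} and Shallit \cite{Shallit} found in 1979 that the Fredholm numbers $\sum_{k\ge0}b^{-2^k}$ are badly approximable. We have found no example in the literature of a badly approximable vector of automatic numbers in any dimension $n\ge2$.

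\subsection{Fuss--Catalan numbers modulo 2}

Fix $n\geq1$ and put $N=n+1$. The Fuss--Catalan series
\[
T(z)=\sum_{k=0}^{\infty}\frac{1}{nk+1}\binom{Nk}{k}z^k
\]
satisfies $T=1+zT^N$. For $0\le j\le n$, let $F_j(z)$ be the power series with coefficients in $\{0,1\}$ such that
\[
F_j(z)\equiv T(z)^j \pmod 2 .
\]
We shall see in Lemma~\ref{lem:functions} that, whenever the index on the left is at most $n$,
\begin{equation}\label{eq:system}
F_{2i}(z)=F_i(z^2),\qquad
F_{2i+1}(z)=\begin{cases}
F_i(z^2)+zF_{i+N/2}(z^2), & n\text{ odd},\\
F_{i+1}(z^2)+zF_{i+1+n/2}(z^2), & n\text{ even}.
\end{cases}
\end{equation}
Hence the $F_j$ are Mahler functions with $2$-automatic coefficients. In all the theorems below, $b\ge2$ is an integer and $h_0,\dots,h_n$ are integers, not all zero.

\begin{theorem}\label{thm:odd}
If $n$ is odd, then the vector $(F_1(1/b),\dots,F_n(1/b))$ is badly approximable. More precisely,
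\[
\left|h_0+h_1F_1\left(\frac1b\right)+\dots+h_nF_n\left(\frac1b\right)\right|>\frac14\,(16n^2bH)^{-n}.
\]
\end{theorem}

For $n=1$ we have $F_1(z)=\sum_{k\ge0}z^{2^k-1}$, and we recover the bad approximability of the Fredholm numbers. For every odd $n$ the coordinates are irrational automatic numbers, so they are transcendental by \cite{AB}. The numbers $2F_j(1/3)-2$ lie in the middle third Cantor set and give an explicit badly approximable point of its $n$-th Cartesian power. The existence of such points was known from \cite{KW}.

\begin{theorem}\label{thm:even}
If $n$ is even, then there is an effective constant $C=C(n,b)>0$ such that, with $H=\max\{16,|h_1|,\dots,|h_n|\}$,
\[
\left|h_0+h_1F_1\left(\frac1b\right)+\dots+h_nF_n\left(\frac1b\right)\right|>C\,(H\log\log H)^{-n}.
\]
\end{theorem}

Thus $\mu(F_1(1/b),\dots,F_n(1/b))=n$ for every $n$. We do not know whether the factor $\log\log H$ can be removed. Even with it, the bound is stronger than what holds for almost all vectors: by the Khintchine--Groshev theorem, almost every vector admits infinitely many forms smaller than $H^{-n}/\log H$.

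\subsection{Fredholm numbers and their products}

When $N$ is a power of $2$, the functions $F_j$ are products of lacunary series, and Theorem~\ref{thm:odd} gives the following result.

\begin{theorem}\label{thm:fredholm}
Let $s\ge1$ and
\[
\xi_i=\sum_{k=0}^{\infty}b^{-2^{sk+i}},\qquad i=0,\dots,s-1.
\]
There is $C=C(s,b)>0$ such that
\[
|P(\xi_0,\dots,\xi_{s-1})|>CH^{-(2^s-1)}
\]
for every non-zero polynomial $P$ of degree at most one in each variable with integer coefficients of absolute value at most $H$.
\end{theorem}

In particular, if $\xi=\sum_{k\geq0}b^{-4^k}$ and $\eta=\sum_{k\geq0}b^{-2\cdot4^k}$, then $(\xi,\eta,\xi\eta)$ is badly approximable. Beresnevich \cite{Beresnevich} proved that every analytic non-degenerate manifold contains badly approximable points. Theorem~\ref{thm:fredholm} writes such points down on the Segre varieties.

\subsection{A degree 2 Mahler function}

For $n=2$ we are in the setting of \cite{VW}. Let $K(z)=1+z+z^2+z^4+z^5+z^8+\cdots$ be the sum of $z^m$ over all $m\geq0$ whose binary expansion has no two adjacent ones. Then
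\begin{equation}\label{eq:K}
K(z)=K(z^2)+zK(z^4).
\end{equation}

\begin{theorem}\label{thm:K}
We have
\[
\mu\left(K\left(\frac1b\right),K\left(\frac1{b^2}\right)\right)=2 .
\]
If $a$ is an integer with $|a|=b^{\lambda}$ and $0\le\lambda<1/3$, then
\[
\mu\left(K\left(\frac ab\right),K\left(\frac{a^2}{b^2}\right)\right)\le\frac{2}{1-3\lambda}.
\]
\end{theorem}

In \cite{VW} a few Hermite--Pad\'e approximations are fixed and the substitution $z\mapsto z^d$ is iterated. With that procedure, even the non-vanishing of all the determinants leads only to $\mu=n+\varepsilon$. We instead evaluate the approximations of every order at the point itself, and this requires control of their coefficients. In Section~2 we construct the approximations and compute their determinants. The coefficients of the remainders are signed counts of lattice paths, and Section~3 shows that the signs cancel almost completely. The general measure is derived in Section~4, and Theorems~\ref{thm:odd}--\ref{thm:K} follow in Section~5.

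For $n=1$ our signs and polynomials are those of folded continued fractions \cite{PS,ALMPS}, whose connection with the Catalan numbers modulo $2$ is studied in \cite{Bacher}. The link between the recurrence \eqref{eq:Q} below, lattice paths and Hermite--Pad\'e approximation is also known, see \cite{AKV,Sokal}. What we add is the choice of signs for general $n$ and the cancellation lemma.

\section{Important determinants}

Put $\delta=1$ if $n$ is odd and $\delta=0$ if $n$ is even, so that $n+\delta$ is even. Let $\varepsilon_k=0$ for $k<0$, and define $\varepsilon_k\in\{1,-1\}$ for $k\ge0$ recursively by
\begin{equation}\label{eq:signs}
\varepsilon_{2i}=1\quad(0\le 2i<n),\qquad
\varepsilon_{2i+1}=-\varepsilon_{2i}\quad(i\ge0),\qquad
\varepsilon_{2i+n+\delta}=\varepsilon_i\,\varepsilon_{2i+\delta}\quad(i\ge0).
\end{equation}
Define $Q_k\in\mathbb{Z}[t]$ by $Q_k=0$ for $k<0$, $Q_0=1$ and
\begin{equation}\label{eq:Q}
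tQ_k=Q_{k+1}+\varepsilon_{k-n}Q_{k-n}\qquad(k\ge0).
\end{equation}
This relation is trivially true for $k\le-2$ as well. For $k\geq0$ the polynomial $Q_k$ is monic of degree $k$, and all its exponents are congruent to $k$ modulo $N$. In particular, $Q_0,Q_1,\dots$ is a basis of $\mathbb{Z}[t]$. Let $\varphi_j(U)$ be the coefficient of $Q_j$ in the expansion of $U\in\mathbb{Z}[t]$ in this basis, and put $\varphi_{-1}=0$. Testing on $U=Q_k$, we get from \eqref{eq:Q}
\begin{equation}\label{eq:phi}
\varphi_j(tU)=\varphi_{j-1}(U)+\varepsilon_j\varphi_{j+n}(U)\qquad(j\ge0).
\end{equation}

The signs \eqref{eq:signs} are chosen to give the following doubling formulas.

\begin{lemma}\label{lem:doubling}
For all $\ell\in\mathbb{Z}$, $i\ge0$ and $U,V\in\mathbb{Z}[t]$,
\begin{align}
Q_{2\ell+\delta}(t)&=t^{\delta}Q_\ell(t^2),\label{eq:doubleQ}\\
\varphi_{2i+1}\bigl(U(t^2)+tV(t^2)\bigr)&=\varphi_i(V).\label{eq:doublephi}
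\end{align}
All coefficients of every $Q_k$ belong to $\{0,1,-1\}$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:doubleQ} vanish for $\ell<0$ and equal $t^\delta$ for $\ell=0$. Let $\ell\ge0$ and $k=2\ell+\delta$. Since $k-n$ is even, it differs from $-1$, and three applications of \eqref{eq:Q} give
\[
t^2Q_k=Q_{k+2}+(\varepsilon_{k-n}+\varepsilon_{k-n+1})Q_{k-n+1}+\varepsilon_{k-n}\varepsilon_{k-2n}Q_{k-2n}.
\]
The middle coefficient is zero, again because $k-n$ is even. The last coefficient equals $\varepsilon_{\ell-n}$. For $\ell\ge n$ this is the third rule in \eqref{eq:signs} with $i=\ell-n$, and for $\ell<n$ both numbers are zero. So the sequence $(Q_{2\ell+\delta})_\ell$ satisfies \eqref{eq:Q} with $t^2$ in place of $t$, and \eqref{eq:doubleQ} follows.

Each $Q_{2\ell}$ is an even polynomial. For odd $n$ this holds because $N$ is even, and for even $n$ it follows from \eqref{eq:doubleQ}. The $Q_{2\ell}$ therefore span $\mathbb{Z}[t^2]$, and $\varphi_{2i+1}$ vanishes there. Further, $tQ_\ell(t^2)$ equals $Q_{2\ell+1}$ for odd $n$, and $Q_{2\ell+1}+\varepsilon_{2\ell-n}Q_{2\ell-n}$ for even $n$. In both cases $\varphi_{2i+1}(tQ_\ell(t^2))=\varphi_i(Q_\ell)$, which proves \eqref{eq:doublephi}.

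By \eqref{eq:Q} and \eqref{eq:doubleQ}, the polynomials not covered by \eqref{eq:doubleQ} are
\begin{align*}
Q_{2\ell}(t)&=Q_\ell(t^2)+\varepsilon_{2\ell-n}Q_{\ell-N/2}(t^2) &&(n\text{ odd}),\\
Q_{2\ell+1}(t)&=tQ_\ell(t^2)-\varepsilon_{2\ell-n}Q_{\ell-n/2}(t^2) &&(n\text{ even}).
\end{align*}
The exponents of the two summands differ modulo $2N$ in the first line and modulo $2$ in the second. The last assertion now follows by induction on $k$.
\end{proof}

For $j\ge-1$, $k\in\mathbb{Z}$ and $m\ge0$, put
\[
S(j,k,m)=\varphi_j(t^mQ_k).
\]
This is zero if $j=-1$ or $k<0$. Otherwise, by \eqref{eq:Q}, it is a sum of signs $\pm1$, one for each path from $k$ to $j$ in the non-negative integers having $m$ steps, each equal to $+1$ or $-n$. If such a path has $u$ steps up and $v$ steps down, then
\begin{equation}\label{eq:uv}
u=\frac{nm+j-k}{N},\qquad v=\frac{m+k-j}{N}=\frac{k+u-j}{n}.
\end{equation}
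We call $(nm+j-k)/N$ the \emph{weight} of the triple $(j,k,m)$. Thus $S(j,k,m)=0$ unless the weight is a non-negative integer. If the weight is $0$, or if $m\le1$, there is at most one path, and so $|S(j,k,m)|\le1$.

Next we introduce the formal series
\[
f_0(t)=1,\qquad f_j(t)=\sum_{m=0}^{\infty}\varphi_{j-1}(t^m)\,t^{-m-1}\quad(j\ge1).
\]

\begin{lemma}\label{lem:functions}
We have $f_j(t)=t^{-j}F_j(t^{-N})$ for $0\le j\le n$, and the functions $F_j$ satisfy \eqref{eq:system}.
\end{lemma}

\begin{proof}
A path from $0$ to $j-1$ with $v$ steps down has length $j-1+Nv$. Hence, for every $j\ge0$, we may write $f_j(t)=t^{-j}G_j(t^{-N})$ with $G_j\in\mathbb{Z}[[z]]$ and $G_j(0)=1$. From \eqref{eq:phi} and \eqref{eq:doublephi} we get $tf_{j+1}=f_j+\varepsilon_jf_{j+N}$ and $f_{2i}(t)=f_i(t^2)$, that is,
\begin{equation}\label{eq:G}
G_{j+1}(z)=G_j(z)+\varepsilon_jzG_{j+N}(z),\qquad G_{2i}(z)=G_i(z^2)\qquad(i,j\ge0).
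\end{equation}
Let $2i+1\le n$, so that $\varepsilon_{2i}=1$ and $\varepsilon_{2i+1}=-1$. Take $j=2i$ in \eqref{eq:G} if $n$ is odd, and $j=2i+1$ if $n$ is even. This shows that $G_0,\dots,G_n$ satisfy \eqref{eq:system}. All indices on the right of \eqref{eq:system} are at most $n$. Induction on the exponent therefore shows that these $n+1$ series have coefficients in $\{0,1\}$.

Together with $G_0=1$, the first relation in \eqref{eq:G} determines every $G_j$ modulo $2$, by induction first on the exponent and then on $j$. Since $T^{j+1}=T^j+zT^{j+N}$, we conclude that $G_j\equiv T^j\pmod2$. So $G_j=F_j$ for $j\le n$.
\end{proof}

For $k\ge0$ and $1\le j\le n$, let $P_{k,j}\in\mathbb{Z}[t]$ be the polynomial part of $Q_kf_j$. Then
\begin{equation}\label{eq:padet}
Q_kf_j-P_{k,j}=\sum_{m=0}^{\infty}S(j-1,k,m)\,t^{-m-1}.
\end{equation}
All exponents here are congruent to $k-j$ modulo $N$. With $z=t^{-N}$, the expressions $A_k(z)=t^{-k}Q_k(t)$ and $B_{k,j}(z)=t^{j-k}P_{k,j}(t)$ are therefore polynomials in $\mathbb{Z}[z]$ of degree at most $k/N$. Dividing \eqref{eq:padet} by $t^{k-j}$, we obtain the Hermite--Pad\'e approximations
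\begin{equation}\label{eq:pade}
A_k(z)F_j(z)-B_{k,j}(z)=R_{k,j}(z),\qquad R_{k,j}(z)=\sum_m S(j-1,k,m)\,z^{(m+k-j+1)/N}.
\end{equation}
The determinants that we need are
\[
\Delta(k,z)=\det\begin{pmatrix}
A_k(z)&B_{k,1}(z)&\cdots&B_{k,n}(z)\\
\vdots&\vdots&&\vdots\\
A_{k+n}(z)&B_{k+n,1}(z)&\cdots&B_{k+n,n}(z)
\end{pmatrix}.
\]

\begin{lemma}\label{lem:det}
For every $k\ge0$ we have $\Delta(k,z)=\pm z^k$.
\end{lemma}

\begin{proof}
Let $\mathbf{v}_k=(Q_k,P_{k,1},\dots,P_{k,n})$ and $D_k=\det(\mathbf{v}_k,\dots,\mathbf{v}_{k+n})$. We have $Q_0=1$, $P_{j,j}=1$, and $P_{k,j}=0$ for $k<j$. Thus $D_0=1$.

By \eqref{eq:padet}, the polynomial part of $tQ_kf_j$ is $tP_{k,j}+S(j-1,k,0)$, and the last term vanishes for $k\ge n$. So \eqref{eq:Q} gives
\[
\mathbf{v}_{k+n+1}=t\mathbf{v}_{k+n}-\varepsilon_k\mathbf{v}_k\qquad(k\ge0).
\]
It follows that $D_{k+1}=\pm D_k$, and hence $D_k=\pm1$. To pass from $D_k$ to $\Delta(k,z)$, we multiply row $i$ by $t^{-k-i}$ and column $j$ by $t^j$, where $0\le i,j\le n$. The total factor is $t^{-Nk}=z^k$.
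\end{proof}

\section{Fundamental lemma}

For fixed $u$, the number of paths of weight $u$ from $k$ to $\{0,\dots,n-1\}$ grows like $k^u$. Estimating $S(j,k,m)$ by this number would cost a factor exponential in $k$ in the remainders, and hence a power of $H$ in the measure. The next lemma removes the dependence on $k$ for odd $n$, and almost removes it for even $n$. For $k\geq0$ put
\[
L(k)=\begin{cases}1,&n\text{ odd},\\ \frac n2\log_2(2k+2),&n\text{ even}.\end{cases}
\]

\begin{lemma}\label{lem:fundamental}
Let $0\le j<n$ and $k,m\ge0$. If the weight of $(j,k,m)$ is an integer $u\ge0$, then
\begin{equation}\label{eq:Sbound}
|S(j,k,m)|\le(2u+1)L(k).
\end{equation}
Moreover, for all $k\ge0$ and $0<|z|\le1/2$,
\begin{equation}\label{eq:Rbound}
\sum_{j=1}^{n}|R_{k,j}(z)|\le 8n^2L(k)\,|z|^{(k+1-n)/n}.
\end{equation}
\end{lemma}

\begin{proof}
The relations \eqref{eq:Q} and \eqref{eq:phi} give
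\begin{align}
S(j,k,m+1)&=S(j,k+1,m)+\varepsilon_{k-n}S(j,k-n,m)&&(k\ge0),\label{eq:first}\\
S(j,k,m+1)&=S(j-1,k,m)+\varepsilon_jS(j+n,k,m)&&(j\ge0),\label{eq:last}
\end{align}
and Lemma~\ref{lem:doubling} gives, for $i\geq0$,
\begin{equation}\label{eq:halve}
S(2i+1,2\ell+\delta,m)=\begin{cases}S(i,\ell,m'),& m+\delta=2m'+1,\\ 0,& m+\delta\text{ even}.\end{cases}
\end{equation}
If $(i,\ell,m')$ has weight $u'$, then the triple on the left of \eqref{eq:halve} has weight $2u'+1-\delta$.

Fix $k_0\ge0$. Let $M(u)$ be the maximum of $1$ and of the numbers $|S(j,k,m)|$ with $0\le j<n$, $0\le k\le k_0$ and weight at most $u$. Then $M(0)=1$. We shall show that $M(u)\le2uL(k_0)$ for $u\ge1$, which implies \eqref{eq:Sbound}. Let $(j,k,m)$ be a triple in this range with integral weight $u\ge0$.

\medskip\noindent\emph{The case of odd $n$.}
We may assume that $m\ge2$, since otherwise $|S(j,k,m)|\le1$. If $k$ is even, we expand $S(j,k,m)$ by \eqref{eq:first}. If $j$ is even, we then expand each term by \eqref{eq:last}. Each expansion replaces a term by two terms, one of the same weight and one of weight smaller by $1$. We arrive at one, two or four terms, with respective weights
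\[
u;\qquad u-1,\ u;\qquad u-2,\ u-1,\ u-1,\ u.
\]
Each term has the form $\pm S(2i+1,2\ell+1,\cdot)$ with $i<n$ and $\ell\le k/2$. By \eqref{eq:halve}, it can be non-zero only if its weight is an even integer $2u'\geq0$, and then its absolute value is at most $M(u')$. At most two of the terms have even weight. Therefore
\[
M(u)\le2M(\lfloor u/2\rfloor),
\]
and induction gives $M(u)\le2u$ for $u\ge1$.

\medskip\noindent\emph{The case of even $n$.}
We now use \eqref{eq:first} and \eqref{eq:last} in the form
\begin{align}
S(j,2\ell+1,m)&=S(j,2\ell,m+1)-\varepsilon_{2\ell-n}S(j,2\ell-n,m),\label{eq:first2}\\
S(2i,k,m)&=S(2i+1,k,m+1)-\varepsilon_{2i+1}S(2i+1+n,k,m).\label{eq:last2}
\end{align}
In each formula, both terms on the right have weight one more than the term on the left, and their third arguments have opposite parities. We apply \eqref{eq:first2} if $k$ is odd, then \eqref{eq:last2} if $j$ is even, and finally \eqref{eq:halve}. The last step removes all terms with even third argument. In the terms it produces, the first argument is less than $n$ and the second is at most $k/2$. There are three possibilities.
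\begin{itemize}
\item[(i)] If $k$ is even and $j$ is odd, at most one term remains, of weight $(u-1)/2$.
\item[(ii)] If $k$ and $j$ have the same parity, at most one term remains, of weight $u/2$.
\item[(iii)] If $k=2\ell+1$ and $j$ is even, at most two terms remain, both of weight $(u+1)/2$. One has second argument $\ell$ and the other has second argument $\ell-n/2$.
\end{itemize}
Hence $M(u)\le2M(\lceil u/2\rceil)$, and so
\[
M(u)\le2^{\lceil\log_2u\rceil}M(1)\le2uM(1)\qquad(u\ge1).
\]

It remains to prove that $M(1)\le L(k_0)$. For each $k\ge0$ there is exactly one triple $(j,k,m)$ of weight $1$ with $0\le j<n$, and it satisfies $j\equiv k+1\pmod n$. Let $s_k=|S(j,k,m)|$ for this triple, and let $s_k=0$ for $k<0$. As $n$ is even, $j$ and $k$ have opposite parities. By (i) and (iii),
\[
s_{2\ell}\le1,\qquad s_{2\ell+1}\le s_\ell+s_{\ell-n/2}.
\]
Put $\sigma_k=s_k+s_{k-1}+\dots+s_{k-n+1}$. This sum contains $n/2$ even indices. Its odd indices are $2(\ell-r)+1$ for $0\le r<n/2$, where $\ell=\lfloor(k-1)/2\rfloor$. Thus
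\[
\sigma_k\le\frac n2+\sum_{r=0}^{n/2-1}\bigl(s_{\ell-r}+s_{\ell-r-n/2}\bigr)=\frac n2+\sigma_\ell .
\]
Since $\ell+1=\lfloor(k+1)/2\rfloor$ and $\sigma_{-1}=0$, iteration yields
\[
s_k\le\sigma_k\le\frac n2\bigl(\lfloor\log_2(k+1)\rfloor+1\bigr)\le L(k).
\]
The function $L$ is non-decreasing and at least $1$, so $M(1)\le L(k_0)$. This completes the proof of \eqref{eq:Sbound}.

\medskip\noindent\emph{The remainders.}
Fix $k$. By \eqref{eq:uv}, each integer $u\ge0$ is the weight of at most one triple $(j-1,k,m)$ with $1\le j\le n$. The corresponding exponent of $z$ in \eqref{eq:pade} is $(k+u-j+1)/n\ge(k+1-n+u)/n$. With $x=2^{-1/n}$, we get
\[
\sum_{j=1}^{n}|R_{k,j}(z)|\le L(k)|z|^{(k+1-n)/n}\sum_{u=0}^{\infty}(2u+1)x^u
=L(k)|z|^{(k+1-n)/n}\,\frac{1+x}{(1-x)^2}.
\]
Since $1-x\ge1/(2n)$, this proves \eqref{eq:Rbound}.
\end{proof}

\section{General theorem}

We now evaluate \eqref{eq:pade} at a rational point $a/b$.

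\begin{theorem}\label{thm:general}
Let $n\ge1$, and let $a$ and $b\ge2$ be integers with $|a|=b^\lambda$ and $0\le\lambda<1/(n+1)$. Put
\[
\mu=\frac{n}{1-(n+1)\lambda},\qquad
\Lambda=h_0+h_1F_1\left(\frac ab\right)+\dots+h_nF_n\left(\frac ab\right),
\]
where the integers $h_0,\dots,h_n$ are not all zero, and let $H\ge\max\{1,|h_1|,\dots,|h_n|\}$. If $n$ is odd, then
\begin{equation}\label{eq:generalodd}
|\Lambda|>\frac1{4b}\left(16n^2b^{1-1/n}H\right)^{-\mu}.
\end{equation}
If $n$ is even and $H\ge16$, then
\begin{equation}\label{eq:generaleven}
|\Lambda|>C(H\log\log H)^{-\mu}
\end{equation}
with an effective constant $C=C(n,a,b)>0$.
\end{theorem}

\begin{proof}
We have $|a/b|\le1/2$. This is clear if $|a|=1$, and it follows from $b>a^2$ if $|a|\ge2$. The numbers
\[
q_k=b^{\lfloor k/N\rfloor}A_k(a/b),\qquad p_{k,j}=b^{\lfloor k/N\rfloor}B_{k,j}(a/b)
\]
are integers. By Lemma~\ref{lem:doubling}, the coefficients of $A_k$ are $0$ or $\pm1$, so
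\begin{equation}\label{eq:qbound}
|q_k|\le2b^{k/N}.
\end{equation}
Put $c=8n^2b^{1-1/n}$. Since
\[
\frac{1-\lambda}{n}-\frac1N=\frac1{N\mu},
\]
the estimate \eqref{eq:Rbound} gives
\begin{equation}\label{eq:error}
\sum_{j=1}^{n}\left|q_kF_j(a/b)-p_{k,j}\right|\le cL(k)\,b^{-k/(N\mu)}.
\end{equation}

Let $k$ be the least non-negative integer with $b^{k/(N\mu)}\ge2cHL(k+n)$. Then $k\ge1$, and by minimality
\begin{equation}\label{eq:minimal}
b^{(k-1)/N}<\bigl(2cHL(k+n)\bigr)^{\mu}.
\end{equation}
By Lemma~\ref{lem:det}, the $n+1$ vectors $(q_i,p_{i,1},\dots,p_{i,n})$ with $k\le i\le k+n$ are linearly independent. For at least one such $i$, therefore, the integer
\[
h_0q_i+\sum_{j=1}^nh_jp_{i,j}=q_i\Lambda-\sum_{j=1}^nh_j\bigl(q_iF_j(a/b)-p_{i,j}\bigr)
\]
is not zero. By \eqref{eq:error} and the choice of $k$, the last sum has absolute value at most $1/2$. Hence $|q_i\Lambda|\ge1/2$. By \eqref{eq:qbound} we have $|q_i|\le2b^{(k+n)/N}=2b\cdot b^{(k-1)/N}$, and so \eqref{eq:minimal} yields
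\[
|\Lambda|>\frac1{4b}\bigl(2cHL(k+n)\bigr)^{-\mu}.
\]
For odd $n$ this is \eqref{eq:generalodd}. For even $n$ and $H\geq16$, inequality \eqref{eq:minimal} implies $k\le c_1\log H$, and hence $L(k+n)\le c_2\log\log H$. Here $c_1$ and $c_2$ are effective and depend only on $n$, $a$ and $b$. This proves \eqref{eq:generaleven}.
\end{proof}

\section{Proof of Theorems \ref{thm:odd}--\ref{thm:K}}

\begin{proof}[Proof of Theorems \ref{thm:odd} and \ref{thm:even}]
Take $a=1$ in Theorem~\ref{thm:general}, so that $\lambda=0$ and $\mu=n$. The right-hand side of \eqref{eq:generalodd} becomes $\frac14(16n^2bH)^{-n}$, and \eqref{eq:generaleven} becomes the inequality of Theorem~\ref{thm:even}.
\end{proof}

In the next two proofs we use the fact that \eqref{eq:system} has only one solution in power series whose constant terms are all $1$. This follows by induction on the exponent.

\begin{proof}[Proof of Theorem \ref{thm:fredholm}]
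Let $N=2^s$ and $n=N-1$. The series $g(z)=\sum_{k\ge0}z^{(N^k-1)/n}$ satisfies $g(z)=1+zg(z^N)$. For $0\le j\le n$ with binary expansion $j=\sum_{r<s}j_r2^r$, put
\[
E_j(z)=\prod_{r=0}^{s-1}g\bigl(z^{2^r}\bigr)^{j_r}.
\]
For $0\leq i<N/2$ we have $E_{2i}(z)=E_i(z^2)$ and
\[
E_{2i+1}(z)=\bigl(1+zg(z^N)\bigr)E_i(z^2)=E_i(z^2)+zE_{i+N/2}(z^2).
\]
So $E_j=F_j$. As $zg(z^n)=\sum_{k\ge0}z^{N^k}$, it follows that
\[
F_j(b^{-n})=b^{j}\prod_{r=0}^{s-1}\xi_r^{j_r}.
\]
Thus $b^nP(\xi_0,\dots,\xi_{s-1})$ is a linear form in $1,F_1(b^{-n}),\dots,F_n(b^{-n})$. Its coefficients are integers, not all zero, of absolute value at most $b^nH$. Since $n$ is odd, Theorem~\ref{thm:odd} with the base $b^n$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
For $n=2$ the system \eqref{eq:system} reads $F_2(z)=F_1(z^2)$ and $F_1(z)=F_1(z^2)+zF_2(z^2)$. By \eqref{eq:K}, its solution is $F_1(z)=K(z)$, $F_2(z)=K(z^2)$. Theorem~\ref{thm:general} now gives the upper bound $2/(1-3\lambda)$ for the exponent. For $a=1$, Dirichlet's theorem gives the matching lower bound.
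\end{proof}

\begin{remark}
The factor $\log\log H$ for even $n$ comes only from the numbers $s_k$ in the proof of Lemma~\ref{lem:fundamental}, that is, from paths with a single step up. We leave open whether there are badly approximable vectors of automatic numbers in even dimension.
\end{remark}

\section*{Appendix}

The table lists the first signs and polynomials of Section~2 for $n=2$ and $n=3$. It is an illustration only and is not used in the proofs.
\[
\begin{array}{c|r|l|r|l}
\hline
k&\varepsilon_k\ (n=2)&Q_k\ (n=2)&\varepsilon_k\ (n=3)&Q_k\ (n=3)\\
\hline
0&1&1&1&1\\
1&-1&t&-1&t\\
2&1&t^2&1&t^2\\
3&-1&t^3-1&-1&t^3\\
4&-1&t^4&-1&t^4-1\\
5&1&t^5-t^2&1&t^5\\
6&-1&t^6-1&1&t^6-t^2\\
7&1&t^7+t^4-t&-1&t^7\\
8&1&t^8&1&t^8+t^4-1\\
\hline
\end{array}
\]

\end{document}
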